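# Wavelet phase retrieval for all finite-energy signals: Morlet wavelets, generic wavelets, and a wavelet frame

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mallat and Waldspurger proved that the modulus of the Cauchy wavelet transform at discrete scales determines every analytic signal, and conjectured that the same holds for generic wavelets. We prove this for a dense $G_\delta$ set of Schwartz analytic wavelets, and for an explicit class containing the Morlet wavelet. We also prove that the dyadic Morlet scalogram determines every real $f\in L^2(\mathbb R)$ up to sign. Finally, we construct a wavelet frame with one generator whose coefficient magnitudes determine every complex $f\in L^2(\mathbb R)$ up to a constant phase. No smoothness, decay or bandlimitation of the signal is assumed.

## 1. Introduction

Write $\hat f(\xi)=\int f(x)e^{-ix\xi}dx$ and $D=-i\,d/dx$. The *spectrum* of $f$ is $\operatorname{supp}\hat f$. Let $\mathbb C_+$ be the upper half-plane, and let
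$$\mathcal H=\{f\in L^2(\mathbb R):\hat f=0\text{ on }(-\infty,0)\}$$
be the space of analytic signals. We write $f\sim g$ if $g=\tau f$ for a constant $\tau$ with $|\tau|=1$.

For $\psi\in L^2$ put $\psi_a=a^{-1}\psi(\cdot/a)$. Wavelet phase retrieval asks whether the *scalogram* $|f*\psi_a|$, given at a geometric sequence of scales $a$, determines $f$ up to $\sim$. The standard example in applications is the Morlet wavelet
$$\psi(x)=\big(e^{i\omega x}-e^{-\omega^2/2}\big)e^{-x^2/2},\qquad \hat\psi(\xi)=\mathrm{const}\cdot e^{-\xi^2/2}\big(e^{\omega\xi}-1\big),\qquad \omega>0. \tag{1}$$

### Previous results

- Mallat and Waldspurger [MW] proved uniqueness on $\mathcal H$ for Cauchy wavelets, $\hat\psi=\xi^pe^{-\xi}1_{\xi>0}$, and their multiples by log-periodic factors. They expected uniqueness for generic wavelets, but their proof depends on the holomorphy of the Cauchy transform. The conjecture is restated in [W]; see also [ABW1, §1].
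- Alaifari, Daubechies, Grohs and Thakur [ADGT] recovered real, exponentially decaying signals from unsigned coefficients in real bandlimited frames.
- Alaifari, Bartolucci and Wellershoff treated real bandlimited signals for wavelets with finitely many vanishing moments, including (1) [ABW1]. They later treated all real signals, using a frame with three Poisson-type generators [ABW2].
- Liu, Ning, Wu and Zhang [LNWZ] treated complex bandlimited signals using (1) together with a companion wavelet. They ask whether the Morlet wavelet alone suffices.
- Führ [F] proved that some wavelet does phase retrieval on complex $L^2(\mathbb R)$, and also in higher dimensions. His result uses the full continuous transform, with all translations and all positive and negative scales.

To my knowledge, uniqueness on $\mathcal H$ from discrete scales was known only for wavelets of Cauchy type. Uniqueness for the Morlet wavelet was known only for bandlimited signals, and no single-generator wavelet frame was known to do phase retrieval on $L^2(\mathbb R)$.

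### New results

Call $\psi\in L^2(\mathbb R)$ **regular** if $m=\hat\psi$ has the following two properties on $(0,\infty)$.

**(R1)** $m(\xi)=\xi^ph(\xi)$, where $p\ge0$, $h\in C^\infty([0,\infty))$, $h(0)\neq0$, and $\operatorname{Re}\big(h'(0)/h(0)\big)\ne0$.

**(R2)** For large $\xi$ we have $m=e^{-\varphi}$ with $\varphi$ smooth. For some $\gamma>0$ and some $\kappa\in\mathbb C$ with $\operatorname{Re}\kappa>0$,
$$\varphi'(\xi)=(\kappa+o(1))\,\xi^{\gamma-1},\qquad \varphi^{(k)}(\xi)=O(\xi^{\gamma-k})\quad(k\ge2).$$

Apart from smoothness, these conditions concern only the behaviour of $m$ at $0$ and $\infty$. The Morlet wavelet is regular, with $p=1$, $h'(0)/h(0)=\omega/2$, $\gamma=2$ and $\kappa=1$. So are its projection onto $\mathcal H$, the Gabor wavelets and the Cauchy wavelets.

**Theorem A.** *Let $\psi$ be regular and $q>1$. If $f,g\in\mathcal H$ and $|f*\psi_a|=|g*\psi_a|$ for all $a=q^{-j}$, $j\ge0$, then $f\sim g$.*

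Let $\mathcal S_+=\mathcal S(\mathbb R)\cap\mathcal H$, with the Schwartz topology. The next theorem proves the uniqueness conjecture of Mallat and Waldspurger, with "generic" understood in the sense of Baire.

**Theorem B.** *The set of $\psi\in\mathcal S_+$ for which the conclusion of Theorem A holds for every $q>1$ is a dense $G_\delta$ subset of $\mathcal S_+$. Its complement is also dense.*

**Theorem C.** *Let $\psi$ be the Morlet wavelet (1), and let $f,g\in L^2(\mathbb R)$ be real-valued. If $|f*\psi_a|=|g*\psi_a|$ for an unbounded set of scales $a$, then $f=\pm g$.*

**Theorem D.** *Let $1<q\le1+10^{-9}$. There is a $\psi$ with $\hat\psi\in C_c^\infty(\mathbb R)$ such that, for every $0<\beta\le1/200$, the system*
$$\psi_{j,k}(x)=q^{j/2}\psi(q^jx-\beta k),\qquad j,k\in\mathbb Z,$$
*is a frame for $L^2(\mathbb R)$ that does phase retrieval. That is, if $f,g\in L^2(\mathbb R,\mathbb C)$ and $|\langle f,\psi_{j,k}\rangle|=|\langle g,\psi_{j,k}\rangle|$ for all $j,k$, then $f\sim g$.*

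The Gabor analogue of Theorem D is false for every window and every lattice, by a theorem of Grohs and Liehr [GL].

The main idea behind Theorem A is that *non-uniqueness forces smoothness*. At high frequencies, equality of two scalograms is a system of linear pseudodifferential equations for $(f,g)$, with coefficients built from $f$ and $g$ themselves. If $f$ and $g$ are linearly independent, this system is elliptic over some interval. Both signals are then smooth there, and a fine-scale expansion recovers the phase.

Throughout, $m=\hat\psi$, $F_a=f*\psi_a=m(aD)f$ and $G_a=g*\psi_a$.

## 2. Proof of Theorem A

### 2.1. Three lemmas

The first lemma takes the fine-scale limit of [ABW1] one order further. Its mechanism is that of the transport-of-intensity equation in optics.

**Lemma 1.** *Let $h\in\mathcal S(\mathbb R)$ satisfy $h(0)=1$ and $\operatorname{Re}h'(0)\ne0$. Let $\Phi,\Gamma$ be tempered distributions that are smooth on an open interval $I$. Suppose $|h(aD)\Phi|=|h(aD)\Gamma|$ on $I$ for a sequence $a\downarrow0$. Then $\Gamma=\tau\Phi$ on some subinterval, for a constant $\tau$ with $|\tau|=1$.*

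*Proof.* Put $c=h'(0)$. For $x\in I$,
$$h(aD)\Phi(x)=\Phi(x)-iac\,\Phi'(x)+O(a^2).$$
To see this, split $\Phi$ into a test function and a distribution vanishing near $x$. Taylor's formula for $h$ handles the first part. The second contributes $O(a^N)$ for every $N$, because the kernel of $h(D)$ is Schwartz. Consequently
$$|h(aD)\Phi|^2=|\Phi|^2+2a\big[\operatorname{Re}c\,\operatorname{Im}(\overline\Phi\Phi')+\operatorname{Im}c\,\operatorname{Re}(\overline\Phi\Phi')\big]+O(a^2),$$
and likewise for $\Gamma$.

The constant terms give $|\Phi|=|\Gamma|$ on $I$, and hence $\operatorname{Re}(\overline\Phi\Phi')=\operatorname{Re}(\overline\Gamma\Gamma')$. Since $\operatorname{Re}c\ne0$, the linear terms now give $\overline\Phi\Phi'=\overline\Gamma\Gamma'$. Either both functions vanish on $I$, or $\Phi'/\Phi=\Gamma'/\Gamma$ on a subinterval. Both cases give the claim. ∎

Let $S^0$ be the class of smooth symbols with $|\partial_x^l\partial_\eta^k\sigma(x,\eta)|\le C_{kl}(1+|\eta|)^{-k}$.

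**Lemma 2.** *Let $\sigma\in S^0$ be an $N\times2$ matrix symbol with $\sup_\eta\|\sigma(\cdot,\eta)\|_{L^2}<\infty$. Let $u\in\mathcal H\times\mathcal H$ satisfy*
$$\int e^{-ix\eta}\sigma(x,\eta)u(x)\,dx=0\qquad(\eta\in\mathbb R).$$
*Suppose that, for some $c_1>0$ and some open interval $I$, we have $|\sigma(x,\eta)v|\ge c_1|v|$ for all $v\in\mathbb C^2$, $x\in I$ and $\eta\ge\eta_0$. Then $D^pu$ is smooth on $I$ for every $p\ge0$.*

*Proof.* We use the standard pseudodifferential calculus [H, §18.1]. The integral is $\widehat{Tu}(\eta)$, where $T$ is the adjoint of the operator with symbol $\sigma^*$. So $Tu=0$.

Choose a smooth $\varrho\ge0$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. Then $\varrho(D)u=0$, so $P=T^*T+\varrho(D)$ annihilates $u$. Modulo order $-1$, the symbol of $P$ is $\sigma^*\sigma+\varrho\,\mathrm{Id}$. This matrix is uniformly invertible for $x\in I$ and large $|\eta|$. By elliptic regularity, $u$ is smooth on $I$.

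On $\mathcal H$, the operator $D^p$ is the sum of a pseudodifferential operator and a compactly supported Fourier multiplier. It therefore preserves local smoothness. ∎

The third lemma supplies the ellipticity.

**Lemma 3.** *Let $V:\mathbb C_+\to\mathbb C^2$ be holomorphic, with linearly independent components. Let $\lambda>1$ and $\vartheta\in\mathbb C_+$. There is an $x_0\in\mathbb R$ such that, for every $y>0$, the vectors $V(x_0+\vartheta\lambda^ky)$, $k\in\mathbb Z$, span $\mathbb C^2$.*

*Proof.* Let $Z\subset\mathbb R\times(0,\infty)$ be the common zero set of the real-analytic functions
$$(x,y)\mapsto\det\big(V(x+\vartheta\lambda^ky),\,V(x+\vartheta\lambda^ly)\big),\qquad k,l\in\mathbb Z.$$
If the lemma fails, then $Z$ projects onto the whole $x$-axis.

We claim that $Z$ then contains the graph of a real-analytic function $y(x)>0$ over some interval. This is clear if $Z$ is the whole half-plane. Otherwise $Z$ lies in the zero set of a real-valued real-analytic function $E\not\equiv0$. Each zero of $E$ is a zero of some derivative $\partial^\alpha E$ whose gradient does not vanish there. So $Z$ is covered by countably many open real-analytic arcs. One of these arcs contains points of $Z$ with uncountably many different abscissae. That arc lies in $Z$ by the identity theorem, and it is not vertical. The claim follows.

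Extend $y$ holomorphically to a disc $U$ centred on $\mathbb R$, so small that $\vartheta y(z)\in\mathbb C_+$ on $U$. By analytic continuation,
$$\det\big(V(z+\vartheta\lambda^ky(z)),\,V(z+\vartheta y(z))\big)=0\qquad(z\in U\cap\mathbb C_+,\ k\in\mathbb Z).$$
The map $z+\vartheta y(z)$ is nonconstant, since $1+\vartheta y'(x)\neq0$ for real $x$. We can therefore fix $z\in U\cap\mathbb C_+$ with $v=V(z+\vartheta y(z))\ne0$.

The holomorphic function $w\mapsto\det(V(w),v)$ vanishes at the points $z+\vartheta\lambda^ky(z)$. As $k\to-\infty$, these accumulate at $z\in\mathbb C_+$. The function thus vanishes identically, which contradicts linear independence. ∎

### 2.2. The linear system

Normalize $h(0)=1$. By (R1) and (R2), $h$ extends to a Schwartz function on $\mathbb R$. Put $\Phi=D^pf$ and $\Gamma=D^pg$, so that
$$F_a=a^ph(aD)\Phi,\qquad G_a=a^ph(aD)\Gamma .$$

Since $m$ has no zeros on some interval $(0,\epsilon)$, a nonzero signal has a nonzero scalogram. The theorem is therefore immediate when $f$ and $g$ are linearly dependent. **Assume that they are independent.** Then the row vector
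$$V(z)=\frac1{2\pi}\int_0^\infty s^p\big(\hat f(s),\hat g(s)\big)e^{izs}ds,\qquad z\in\mathbb C_+,$$
has independent components, and its distributional boundary value is $(\Phi,\Gamma)$.

It suffices to prove the following.

**Claim.** *$\Phi$ and $\Gamma$ are smooth on some common open interval.*

Indeed, Lemma 1 then shows that $\Gamma-\tau\Phi$ vanishes on an interval. A holomorphic function on $\mathbb C_+$ whose distributional boundary value vanishes on an interval is zero [H, §3.1]. This contradicts independence.

To prove the Claim, take Fourier transforms in $|F_a|^2=|G_a|^2$. For every $\eta\ge0$,
$$\int_0^\infty m(a\eta+as)\,\overline{m(as)}\,\Big[\hat f(\eta+s)\overline{\hat f(s)}-\hat g(\eta+s)\overline{\hat g(s)}\Big]ds=0. \tag{2}$$
When $a\eta$ is large enough for (R2) to apply, define
$$E_a(\eta,s)=\int_0^s a\varphi'(a\eta+at)\,dt,\qquad w_a(\eta,s)=s^p\,\overline{h(as)}\,e^{-E_a(\eta,s)},$$
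$$\sigma_a(x,\eta)=\frac1{2\pi}\int_0^\infty w_a(\eta,s)\Big(\overline{\hat f(s)},\overline{\hat g(s)}\Big)e^{-ixs}ds .$$
Divide (2) by $a^pm(a\eta)$ and apply Parseval's identity. With $u=(f,-g)^{\mathsf T}$, we obtain
$$\int e^{-ix\eta}\sigma_a(x,\eta)u(x)\,dx=0. \tag{3}$$

We now combine the rows $\sigma_a$ into a matrix to which Lemma 2 applies.

### 2.3. The case $\gamma>1$

Put $y=a^\gamma\eta^{\gamma-1}$, and restrict $y$ to a compact set $K\subset(0,\infty)$. As $a\to0$, both $\eta$ and $a\eta=(y/a)^{1/(\gamma-1)}$ tend to infinity. By (R2), uniformly in $t\ge0$ and $y\in K$,
$$a\varphi'(a\eta+at)=(\kappa+o(1))\,y\,(1+t/\eta)^{\gamma-1}.$$
For small $a$ it follows that $\operatorname{Re}E_a\ge2\epsilon s$ for some $\epsilon=\epsilon(K)>0$. It also follows that $E_a-\kappa ys\to0$ locally uniformly in $s$. Moreover,
$$|\partial_\eta^kE_a|\le C_k\int_0^sa^\gamma(\eta+t)^{\gamma-1-k}dt\le C_k'\,\eta^{-k}(1+s)^\gamma .$$
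Hence $|\partial_\eta^kw_a|\le C_k\eta^{-k}e^{-\epsilon s}$. By Cauchy–Schwarz and Plancherel,
$$|\partial_x^l\partial_\eta^k\sigma_a(x,\eta)|\le C_{kl}\,\eta^{-k},\qquad \|\sigma_a(\cdot,\eta)\|_{L^2}\le C, \tag{4}$$
with constants independent of $a$.

By dominated convergence, $w_a-s^pe^{-\kappa ys}\to0$ in $L^2(ds)$, uniformly for $y\in K$. Setting $\vartheta=i\bar\kappa\in\mathbb C_+$, we get
$$\sigma_a(x,\eta)-\overline{V(x+\vartheta y)}\longrightarrow0\quad\text{as }a\to0,\ \text{uniformly in }x\in\mathbb R,\ y\in K. \tag{5}$$

Apply Lemma 3 with $\lambda=q^\gamma$. By compactness of $[1,\lambda]$, there are an integer $M$, an open interval $I\ni x_0$ and $c_2>0$ such that
$$\sum_{|k|\le M}\big|\overline{V(x+\vartheta\lambda^ky)}\,v\big|^2\ge c_2|v|^2\qquad(x\in I,\ y\in[1,\lambda],\ v\in\mathbb C^2). \tag{6}$$

Choose $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[\lambda^{-M},\lambda^{M+1}]$, and take $K=\operatorname{supp}\chi$. Choose $N$ with $\lambda^N\min K>\max K$. For a large fixed $J$, let $\sigma$ be the $N\times2$ matrix whose $r$-th row is
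$$\sum_{\substack{j\ge J\\ j\equiv r\ (\mathrm{mod}\ N)}}\chi\big(\lambda^{-j}\eta^{\gamma-1}\big)\,\sigma_{q^{-j}}(x,\eta)$$
for $\eta>0$, and zero for $\eta\le0$. The terms in each row have disjoint supports in $\eta$. So (4) gives $\sigma\in S^0$ and the $L^2$ bound required in Lemma 2, while (3) gives the required equation.

For large $\eta$, choose $j_0$ with $y=\lambda^{-j_0}\eta^{\gamma-1}\in[1,\lambda)$. The $2M+1$ vectors $\sigma_{q^{-j}}(x,\eta)$ with $|j-j_0|\le M$ then occur as different rows of $\sigma$. Since $j_0\to\infty$ as $\eta\to\infty$, (5) and (6) give
$$|\sigma(x,\eta)v|^2\ge\tfrac12c_2|v|^2\qquad(x\in I,\ \eta\text{ large}).$$
Lemma 2 proves the Claim.

### 2.4. The case $0<\gamma\le1$

Here we keep $a$ fixed and let $\eta\to\infty$. Put $\kappa_0=\kappa$ if $\gamma=1$, and $\kappa_0=0$ if $\gamma<1$. For large $\eta$,
$$\operatorname{Re}E_a\ge0,\qquad |\partial_\eta^kE_a|\le C_{k,a}\,\eta^{-k}s,\qquad E_a\to\kappa_0as .$$
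Since $h$ decays rapidly, (4) holds with constants depending on $a$. Also $\sigma_a(x,\eta)\to\overline{V_a(x)}$ uniformly in $x$, where
$$V_a(z)=a^{-p}(F_a,G_a)(z+i\bar\kappa_0a).$$

Suppose that $\det(V_a,V_b)\neq0$ at some real point, for two of the given scales $a,b$. Take the matrix with rows $\sigma_a,\sigma_b$, smoothly cut off to large $\eta$. Lemma 2 applies to it and proves the Claim.

Otherwise $\det(V_a,V_b)=0$ on $\mathbb R$, and hence on $\mathbb C_+$, for all the given scales. We show that this is impossible. Note that $V_a\to V$ on $\mathbb C_+$ as $a\to0$.

If $\gamma<1$, then $V_a=V-iah'(0)V'+O(a^2)$ at each point of $\mathbb C_+$. The linear term in $\det(V_a,V_{a/q})=0$ gives $\det(V,V')=0$. This contradicts independence.

If $\gamma=1$, then $V_a$ is holomorphic for $\operatorname{Im}z>-2a\operatorname{Re}\kappa$. Its two components have equal modulus on the line $\operatorname{Im}z=-a\operatorname{Re}\kappa$. Fix a scale $b$ so small that $V_a\not\equiv0$ for all $a\le b$. Since $\det(V_a,V_b)=0$, the components of $V_b$ have equal modulus on each of these lines with $a\le b$.

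These lines accumulate at $\mathbb R$, inside the domain of $V_b$. By real analyticity of the squared moduli along vertical lines, the two moduli agree everywhere. So $V_b$ takes values in a fixed one-dimensional subspace of $\mathbb C^2$. The same subspace contains the values of every $V_a$, and hence those of $V$. This again contradicts independence, and completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

Let $B$ be the closed unit ball of $\mathcal H$ with the weak topology. It is compact and metrizable. The relation $\sim$ is closed in $B\times B$, so
$$\{(f,g,q)\in B\times B\times(1,\infty):f\not\sim g\}=\bigcup_nK_n$$
for some compact sets $K_n$. Let $U_n$ be the set of $\psi\in\mathcal H$ such that, for every $(f,g,q)\in K_n$, the scalograms of $f$ and $g$ differ at some scale $q^{-j}$, $j\ge0$. By homogeneity, the set in Theorem B is $\mathcal S_+\cap\bigcap_nU_n$.

*Each $U_n$ is open in the $L^2$ norm.* Suppose $\psi_k\to\psi$ and $\psi_k\notin U_n$. Choose $(f_k,g_k,q_k)\in K_n$ with equal scalograms for $\psi_k$. After passing to a subsequence, these converge to some $(f,g,q)\in K_n$. For fixed $j$ and $x$, the number $f_k*(\psi_k)_{q_k^{-j}}(x)$ pairs a weakly convergent sequence with a norm convergent one. It therefore tends to $f*\psi_{q^{-j}}(x)$. The same holds for $g_k$, so $\psi\notin U_n$.

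*Each $U_n\cap\mathcal S_+$ is dense in $\mathcal S_+$.* We work on the Fourier side. There $C_c^\infty(0,\infty)$ is dense, and the topology is given by the norms
$$\|m\|_k=\max_{l\le k}\sup_\xi(1+|\xi|)^k|m^{(l)}(\xi)|.$$
Fix $m_0\in C_c^\infty(0,\infty)$ and $k$, and put $\mu(\xi)=\xi^{k+1}e^{\xi-\xi^2}1_{\xi>0}$. For every $\epsilon>0$, the wavelet with Fourier transform $m_0+\epsilon\mu$ is regular. It lies in $U_n$ by Theorem A.

Let $\theta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. As $\delta\to0$, the functions $\mu_\delta=\theta(\cdot/\delta)\mu$ tend to $\mu$ both in $L^2$ and in $\|\cdot\|_k$. By openness, $m_0+\epsilon\mu_\delta$ defines an element of $U_n\cap\mathcal S_+$ for small $\delta$. Its $\|\cdot\|_k$-distance from $m_0$ is then at most $2\epsilon\|\mu\|_k$. This proves density, and Baire's theorem gives the first assertion.

The second assertion follows from a well-known obstruction (see [F, Remark 5]). If $\hat\psi\in C_c^\infty(0,\infty)$, choose nonzero $f_1,f_2\in\mathcal H$ with spectra so far apart that no dilate of $\operatorname{supp}\hat\psi$ meets both. Then $f_1+f_2$ and $f_1-f_2$ have the same scalogram. ∎

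## 4. Proof of Theorem C

Normalize $m(\xi)=e^{-\xi^2/2}(e^{\omega\xi}-1)$. Each $F_a$ is entire. Since $m(-\xi)=-e^{-\omega\xi}m(\xi)$ and $f$ is real,
$$\overline{F_a(x)}=-F_a(x+i\omega a)\qquad(x\in\mathbb R).$$
At each given scale, the hypothesis therefore continues analytically to
$$F_a(z)F_a(z+i\omega a)=G_a(z)G_a(z+i\omega a)\qquad(z\in\mathbb C).$$

Suppose that $u=f+g$ and $v=f-g$ are both nonzero, and put $U_a=u*\psi_a$, $V_a=v*\psi_a$. These functions are not identically zero, and the last identity becomes
$$U_a(z)V_a(z+i\omega a)+V_a(z)U_a(z+i\omega a)=0.$$
So the meromorphic function $V_a/U_a$ changes sign under translation by $i\omega a$. Iterating,
$$U_a(z)V_a(z-in\omega a)=(-1)^nV_a(z)U_a(z-in\omega a)\qquad(n\in\mathbb Z). \tag{7}$$

We evaluate this on the imaginary axis. Let $z_t=-ia^2t+i\omega a$ and $k_a(t)=(2\pi)^{-1/2}a\,e^{-a^2t^2/2}$. Completing the square gives
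$$U_a(z_t)=\frac{e^{a^2t^2/2}}{a\sqrt{2\pi}}\,A_au(t),\qquad A_au(t)=(k_a*\hat u)(t)-e^{\omega^2/2-a\omega t}\,(k_a*\hat u)(t-\omega/a).$$
Since $z_t-in\omega a=z_{t+n\omega/a}$, identity (7) reads
$$A_au(t)\,A_av(t+n\omega/a)=(-1)^nA_av(t)\,A_au(t+n\omega/a). \tag{8}$$

Gaussian means converge nontangentially at Lebesgue points. Thus, if $t>0$ is a Lebesgue point of $\hat u$ and $t_a=t+O(1/a)$, then $A_au(t_a)\to\hat u(t)$ as $a\to\infty$. The same holds for $v$.

Because $u$ and $v$ are real and nonzero, neither $\hat u$ nor $\hat v$ vanishes almost everywhere on $(0,\infty)$. Choose $t,t'>0$, each a Lebesgue point of both functions, with $\hat u(t)\hat v(t')\ne0$. For each scale choose an even $n$ with $|t+n\omega/a-t'|\le\omega/a$. Letting $a\to\infty$ in (8) gives
$$\hat u(t)\hat v(t')=\hat v(t)\hat u(t').$$
Choosing odd $n$ instead gives $\hat u(t)\hat v(t')=-\hat v(t)\hat u(t')$. Hence $\hat u(t)\hat v(t')=0$, a contradiction. ∎

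## 5. Proof of Theorem D

As in off-axis holography, we arrange that certain interference terms in $|F_a|^2$ occupy separate frequency bands. We use the following result.

**Two-line theorem** [MW, §2]. *Let $F,G$ belong to the Hardy space $H^2(\mathbb C_+)$. If $|F|=|G|$ on $\mathbb R$ and on $\mathbb R+i\alpha$ for some $\alpha>0$, then $F\sim G$.*

### 5.1. The wavelet

Choose an integer power $Q$ of $q$ with $3\le Q\le4$. Put
$$\delta=Q^{-2},\qquad\epsilon=256(q^2-1).$$
The assumption on $q$ gives $\epsilon q^2\le4^{-10}$. Let
$$(e_0,\dots,e_4)=(1,1,-1,-1,1),\qquad c_i=e_iQ^i.$$
Every ordered pair of signs occurs as $(e_i,e_{i+1})$ for some $i$.

Choose smooth functions $\chi,\theta\ge0$ with the following properties:

- $\chi$ is positive exactly on $(1,q^2)$;
- $\theta$ is positive exactly on $(-\delta,\delta)$, and $\theta=1$ on $[-\delta/q,\delta/q]$.

Define $\hat\psi=m$ by
$$m(\xi)=m^\flat(\xi)+\sum_{i=0}^4\chi(\xi/c_i),\qquad m^\flat(\xi)=\xi e^\xi\theta(\xi).$$

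The function $m$ is real and supported in $[-257,257]$. For $a=q^{-j}$ we have $\langle f,\psi_{j,k}\rangle=a^{1/2}F_a(\beta ak)$. By Shannon's sampling theorem,
$$\sum_{j,k}|\langle f,\psi_{j,k}\rangle|^2=\frac1{2\pi\beta}\int|\hat f(\xi)|^2\sum_jm(q^{-j}\xi)^2\,d\xi .$$
The inner sum is continuous and positive for $\xi\ne0$, and is invariant under $\xi\mapsto q\xi$. So the system is a frame.

The function $|F_a|^2\in L^2$ has spectrum in $[-514/a,514/a]$, and $\beta<\pi/514$. It is therefore determined by its samples on $\beta a\mathbb Z$. Thus equal coefficient magnitudes imply
$$|F_a|=|G_a|\qquad\text{for all }a\in q^{\mathbb Z}.$$
By the frame property, we may assume $f,g\ne0$.

### 5.2. Separating the interference terms

Write $F_a=F_a^\flat+\sum_iX_{a,i}$, where $F_a^\flat=m^\flat(aD)f$ and $X_{a,i}=\chi(aD/c_i)f$. Likewise write $G_a=G_a^\flat+\sum_iY_{a,i}$. All these functions are entire.

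In units of $1/a$, the six pieces have spectra within $\delta$ of the six centres $0,c_0,\dots,c_4$. Each term in the expansion of $|F_a|^2$ thus has spectrum within $2\delta<1/2$ of a difference of two centres.

Since $Q\ge3$, every nontrivial sum $\sum n_iQ^i$ with integers $|n_i|\le2$ has modulus at least $1$. So the only term near $c_i$ is $X_{a,i}\overline{F_a^\flat}$, and the only terms near $0$ are the squared moduli. Hence
$$X_{a,i}\,\overline{F_a^\flat}=Y_{a,i}\,\overline{G_a^\flat}\qquad(0\le i\le4), \tag{9}$$
$$|F_a^\flat|^2+\sum_i|X_{a,i}|^2=|G_a^\flat|^2+\sum_i|Y_{a,i}|^2. \tag{10}$$

Call $r\in Q^{\mathbb Z}$ a *gap* if $\hat f=\hat g=0$ almost everywhere on $r<|\xi|<q^2r$. We distinguish two cases.

### 5.3. There are no large gaps

For each large $k$, choose a sign $s_k$ such that
$$(X^k,Y^k):=\chi(s_kD/Q^k)(f,g)\ne(0,0).$$
Choose $i=i(k)$ with $(e_i,e_{i+1})=(s_k,s_{k+1})$, and put $a_k=Q^{i-k}$. Then $a_k\to0$, and
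$$(X_{a_k,i},Y_{a_k,i})=(X^k,Y^k),\qquad (X_{a_k,i+1},Y_{a_k,i+1})=(X^{k+1},Y^{k+1}).$$
By (9), the relation $X^{k+1}\overline{F_a^\flat}=Y^{k+1}\overline{G_a^\flat}$ holds at both $a=a_k$ and $a=a_{k+1}$. For small $a$, neither $F_a^\flat$ nor $G_a^\flat$ is identically zero. So the quotient $F_{a_k}^\flat/G_{a_k}^\flat$ is independent of $k$ for large $k$. That is, there are fixed nonzero entire functions $A,B$ with
$$B\,F_{a_k}^\flat=A\,G_{a_k}^\flat\qquad(k\text{ large}).$$

For every $N$ we have, in the Sobolev space of order $-N-1$,
$$F_a^\flat=\sum_{n=1}^N\frac{a^n}{(n-1)!}D^nf+O(a^{N+1}),$$
and similarly for $g$. Comparing coefficients gives $B\,D^nf=A\,D^ng$ as distributions, for all $n\ge1$. Differentiate this identity and subtract the one for $n+1$. By induction,
$$B^{(l)}D^nf=A^{(l)}D^ng\qquad(l\ge0,\ n\ge1).$$

If $A$ and $B$ were linearly independent, the vectors $(A^{(l)}(x),B^{(l)}(x))$, $l\ge0$, would span $\mathbb C^2$ at every $x$. Near each point, two of the equations would then force $Df=Dg=0$. This is impossible for nonzero $L^2$ functions.

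So $A=\tau B$ for a constant $\tau$, and $F_{a_k}^\flat=\tau G_{a_k}^\flat$ for large $k$. For each $\xi\neq0$ we have $m^\flat(a_k\xi)\ne0$ eventually, so $f=\tau g$. Equality of the scalograms gives $|\tau|=1$.

### 5.4. There are arbitrarily large gaps

For a gap $r$, put $a=\delta/(qr)$ and $b=a/q$. Both lie in $q^{\mathbb Z}$. Let $f_r,g_r$ be the projections of $f,g$ onto the frequencies $[-r,r]$. The transition regions of $\theta(a\,\cdot)$ and $\theta(b\,\cdot)$ lie in the gap, so
$$F_t^\flat(x)=t\,(Df_r)(x-it),\qquad G_t^\flat(x)=t\,(Dg_r)(x-it)\qquad(t=a,b). \tag{11}$$

Call the gap *good* if $|F_t^\flat|=|G_t^\flat|$ for both $t=a$ and $t=b$. For a good gap, apply the two-line theorem with $\alpha=a-b$ to
$$e^{irz}(Df_r)(z-ia)\quad\text{and}\quad e^{irz}(Dg_r)(z-ia).$$
It gives $f_r\sim g_r$. If there are arbitrarily large good gaps, then $f\sim g$ follows by letting $r\to\infty$.

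It remains to produce good gaps. Let $r$ be a large gap that is not good, and choose $t\in\{a,b\}$ at which equality fails. Put
$$P=|F_t^\flat|^2,\quad \tilde P=|G_t^\flat|^2,\quad S=\sum_i|X_{t,i}|^2,\quad \tilde S=\sum_i|Y_{t,i}|^2.$$
By (9) and (10), $PS=\tilde P\tilde S$ and $P+S=\tilde P+\tilde S$. Hence $(P-\tilde P)(P-\tilde S)=0$. These functions are real-analytic and $P\not\equiv\tilde P$, so $P=\tilde S$ and $\tilde P=S$.

The spectra of $S$ and $\tilde S$ lie in $[-\epsilon/b,\epsilon/b]$. By Titchmarsh's convolution theorem, if the spectrum of a nonzero bandlimited function $F$ has diameter $d$, then the spectrum of $|F|^2$ has convex hull $[-d,d]$. In view of (11), the spectra of $f_r$ and $g_r$ therefore each have diameter at most
$$\epsilon/b=\epsilon q^2Q^2r\le Q^{-8}r.$$
Since $f,g\neq0$, each of these spectra contains a fixed point independent of the large gap $r$. So, for $r$ large enough, both lie in $[-r',r']$, where $r'=Q^{-7}r$.

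Thus $\hat f=\hat g=0$ on $r'<|\xi|<r$, and in particular $r'$ is a gap. At the two scales associated with $r'$, the five $\chi$-terms involve only frequencies with
$$r'<|\xi|\le q^4Q^6r'<r.$$
They therefore vanish, and (10) shows that $r'$ is good. So there are arbitrarily large good gaps. ∎

## 6. Consequences and limitations

**Complex bandlimited signals.** The Morlet wavelet satisfies $m(\xi)=\xi h(\xi)$ on all of $\mathbb R$, with $h$ Schwartz. Lemma 1 applied to $Df$ and $Dg$ shows that any sequence of scales tending to $0$ separates complex bandlimited signals up to $\sim$. With such scales, the companion wavelet of [LNWZ] is not needed.

**Continuity of reconstruction.** For the Morlet wavelet, consider the map $f\mapsto(|f*\psi_{q^j}|)_{j\in\mathbb Z}\in\ell^2(\mathbb Z,L^2)$, on $\mathcal H$ or on real $L^2$. Its inverse, taken modulo $\sim$, is continuous on the range. This is the analogue of the weak stability theorems in [MW] and [ADGT].

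Indeed, $(\sum_j\|f*\psi_{q^j}\|^2)^{1/2}$ is an equivalent Hilbert norm. If the scalograms of $f_n$ converge to that of $f$, these norms converge too. Any weak limit point of $(f_n)$ has the scalogram of $f$, so it is equivalent to $f$ by Theorem A or C. Weak convergence together with convergence of norms then gives strong convergence.

**What is not proved.** We obtain no quantitative stability estimate. For the Morlet wavelet we cover all real signals and all analytic signals, but not arbitrary complex signals with two-sided spectrum. Condition (R1) excludes the generalized Morse wavelets $\xi^pe^{-\xi^\gamma}$ with $\gamma\neq1$. The frame in Theorem D is extremely redundant, and we do not know whether a single generator can work with $q=2$.
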